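\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PTIME}{\textsf{PTime}}
\newcommand{\PSPACE}{\textsf{PSpace}}
\newcommand{\EXPTIME}{\textsf{ExpTime}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\PDA}{\mathsf{PDA}}
\newcommand{\DPDA}{\mathsf{DPDA}}
\newcommand{\TED}{\mathsf{TED}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\nfa}{\mathcal{N}}
\newcommand{\class}{\mathcal{C}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\mon}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
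\newcommand{\step}[1]{\langle #1\rangle}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\val}{val}
\newcommand{\Topic}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1}}

\title{Edit Distance from Pushdown Automata\\ to a Fixed Regular Language: A Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance from a source language to a target language is the worst-case number of letter insertions, deletions and substitutions needed to move a source word into the target. Chatterjee, Henzinger, Ibsen-Jensen and Otop proved that comparing this distance with a threshold is \EXPTIME-complete when the source is a pushdown automaton and the target is a finite automaton. They conjectured that the problem is in \PTIME\ for every fixed target, even if the threshold is written in binary. We classify all fixed regular targets. The problem is in \PTIME, \coNP-complete or \PSPACE-complete, and a decidable condition on the strongly connected components of the target tells which case holds. The target $a^*b^*$ already gives a \PSPACE-complete problem, so the conjecture holds if and only if $\PTIME=\PSPACE$. In contrast, the distance to every fixed regular target has a fully polynomial-time approximation scheme.
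\end{abstract}

\section{Introduction}

\Topic{Edit distance.}
Two words are at edit distance at most $t$ if $t$ insertions, deletions or substitutions of letters suffice to turn one into the other. The \emph{threshold edit distance} ($\TED$) problem asks whether each word of a source language is within distance $t$ of some word of a target language. The case $t=0$ is language inclusion.

\Topic{Significance of fixed targets.}
In verification the source is the set of traces of a program, and the target is a specification. The distance is then the cost of repairing the worst trace. Specifications tend to be small, and one specification is checked against many programs. It is therefore natural to fix the target and to measure complexity in the size of the program and the threshold. A recursive program can have finite but exponentially large distance to a fixed specification, so the threshold has to be written in binary to cover the relevant range.

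\Topic{Our models.}
Sources are pushdown automata (PDA) or deterministic pushdown automata (DPDA). Targets are regular languages, presented by deterministic or non-deterministic finite automata (DFA, NFA). For a fixed target the presentation does not matter.

\Topic{Previous results.}
Chatterjee, Henzinger, Ibsen-Jensen and Otop~\cite{CHIO} proved that $\TED$ from DPDA or PDA to DFA or NFA is \EXPTIME-complete. Their lower bound uses a fixed source and threshold~$1$, and all its hardness lies in the target. For a fixed target and a unary threshold their algorithm runs in polynomial time. For a fixed target and a binary threshold it gives only an \EXPTIME\ bound, and they conjectured that this case is in \PTIME\ as well~\cite[Section~3.3]{CHIO}. We know of no later progress on it.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Target & Example & Unary threshold & Binary threshold\\
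\hline
part of the input & & \EXPTIME-c~\cite{CHIO} & \EXPTIME-c~\cite{CHIO}\\
\hline
fixed, type 1 & $(ab)^*$ & \PTIME~\cite{CHIO} & \textbf{PTime (Th.~\ref{th:main})}\\
\hline
fixed, type 2 & $a^*+b^*$ & \PTIME~\cite{CHIO} & \textbf{coNP-c (Th.~\ref{th:main})}\\
\hline
fixed, type 3 & $a^*b^*$ & \PTIME~\cite{CHIO} & \textbf{PSpace-c (Th.~\ref{th:main})}\\
\hline
\end{tabular}
\caption{$\TED$ from DPDA or PDA to regular languages. Entries in bold are proved in this paper. Every non-empty regular language has exactly one of the three types.}
\label{tab:results}
\end{table}

\Topic{Our contributions.}
We refine the \EXPTIME-completeness theorem of~\cite{CHIO} to a classification by target (see Table~\ref{tab:results}).
\begin{enumerate}
\item We divide the non-empty regular languages into three types. Up to bounded edit distance, a language of type~1 is the set of path labels of one strongly connected automaton, and a language of type~2 is a finite union of such sets that is not of type~1. All other languages have type~3. The type is computable. With a binary threshold, $\TED$ is in \PTIME\ for every target of type~1, \coNP-complete for every target of type~2, and \PSPACE-complete for every target of type~3. Both lower bounds hold for DPDA with finite languages.
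\item In particular, fixing the target always lowers the upper bound from \EXPTIME\ to \PSPACE, and this is optimal already for $a^*b^*$. Hence the conjecture of~\cite{CHIO} is false unless $\PTIME=\PSPACE$.
\item For every fixed regular target, the distance can be approximated within a factor $1-\eta$ in time polynomial in the size of the PDA and in $1/\eta$. This contains the result of~\cite{CHIO} on unary thresholds as a special case. The degree of the polynomial has to depend on the target unless $\textsf{FPT}=\textsf{W[1]}$.
\end{enumerate}

\Topic{Related work.}
Benedikt, Puppis and Riveros~\cite{BPR13} characterized finite edit distance between regular languages by a covering condition on chains of strongly connected components. Our types are defined in their terms, and the test words of Lemma~\ref{l:test} follow their method. In~\cite{BPR14} they determinize the edit distance inside a component. Lemma~\ref{l:det} is a variant of this, proved by the usual bounded-difference argument for weighted automata~\cite{Mohri}. Our \PSPACE\ algorithm applies to derivation trees the stabilization of idempotent min-plus matrices, which is due to Leung~\cite{Leung} and Simon~\cite{Simon}. Our \PSPACE\ lower bound starts from the result of Englert et al.~\cite{Englert} that coverability is \PSPACE-hard for acyclic pushdown vector addition systems of dimension one. Lemma~\ref{l:game} is a version of that result; the new step is its transfer to every target of type~3. Michaliszyn and Otop~\cite{MO25} study the minimization of DFA up to bounded edit distance, which is the equivalence under which our types are invariant.

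\section{Preliminaries}

\subsection{Words, languages and automata}

\Paragraph{Edit distance.}
We write $\ed(u,v)$ for the edit distance between words over a finite alphabet $\Sigma$, and $\epsilon$ for the empty word. For languages we put $\ed(w,K)=\inf_{v\in K}\ed(w,v)$ and $\ed(K,K')=\sup_{w\in K}\ed(w,K')$, where $\sup\emptyset=0$. The distance between words is a metric, and it splits along concatenation~\cite{WF74}:
\begin{equation}\label{eq:split}
\ed(uv,w)=\min_{w=u'v'}\bigl(\ed(u,u')+\ed(v,v')\bigr).
\end{equation}
A \emph{factor} of a word is a contiguous subword. We use the following consequences freely:
\begin{align*}
\ed(w,K')&\le \ed(w,K)+\ed(K,K'),\\
\ed(w,KK')&=\min_{w=uv}\bigl(\ed(u,K)+\ed(v,K')\bigr),\\
\ed(uv,K)&\ge \ed(u,K)+\ed(v,K)\qquad\text{if $K$ is closed under factors.}
\end{align*}

\Paragraph{Pushdown automata and grammars.}
As in~\cite{CHIO}, each transition of a PDA reads one letter and replaces the top stack symbol (or the empty stack) by a word. A run accepts if it ends in a final state with an empty stack. The size of an automaton is the length of its encoding.

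Our algorithms first convert the PDA $\aut$, in polynomial time, to a context-free grammar $G$ in Chomsky normal form without useless non-terminals~\cite{HU79}. So they also apply to PDA with $\epsilon$-transitions. We treat an empty source and the word $\epsilon$ separately, and assume that all rules of $G$ have the form $A\to BC$ or $A\to a$. The leaves of a \emph{derivation tree} are terminals. Its \emph{height} is the largest number of internal nodes on a path from the root.

\Paragraph{The target.}
Throughout, $L\subseteq\Sigma^*$ is a fixed non-empty regular language, and $\nfa$ is an NFA for $L$ with state set $Q$, initial states $Q_0$ and final states $Q_f$. We put $m=|Q|$ and assume that $\nfa$ is \emph{trim}: every state lies on an accepting path. Constants in $O(\cdot)$ depend only on $\nfa$ and on words chosen from $\nfa$ alone. An error term $O(\cdot)$ may have either sign.

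\Paragraph{Distance matrices.}
For a word $w$ and states $p,q$, let $M_w(p,q)\in\N\cup\{\infty\}$ be the distance from $w$ to the set of labels of paths from $p$ to $q$. We multiply matrices over the min-plus semiring and compare them entrywise. By~\eqref{eq:split} we have $M_{uv}=M_uM_v$. Moreover,
\[
\ed(w,L)=\val(M_w),\qquad\text{where}\quad \val(M)=\min_{p\in Q_0,\ q\in Q_f}M(p,q).
\]
The entry $M_w(p,q)$ is finite exactly when $q$ is reachable from $p$, and then it is less than $|w|+m$.

\subsection{Components and types}

\Paragraph{Components and chains.}
A \emph{component} of $\nfa$ is a class of mutually reachable states; it may be a single state without a loop. Let $K_C$ be the set of labels of paths inside the component $C$. This language contains $\epsilon$ and is closed under factors. We put $g_C(w)=\ed(w,K_C)$, and write $C\preceq D$ if $K_C\subseteq K_D$.

A \emph{chain} is a non-empty sequence $\pi=(C_1,\dots,C_k)$ of distinct components, each reachable from the previous one. Thus $k\le m$. Its language is $K_\pi=K_{C_1}\cdots K_{C_k}$. A component $D$ \emph{dominates} $\pi$ if $C_i\preceq D$ for all $i$.

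\begin{definition}\label{def:types}
The automaton $\nfa$ has
\begin{itemize}
\item \emph{type 1} if one component dominates all chains;
\item \emph{type 2} if every chain is dominated by some component, but $\nfa$ does not have type~1;
\item \emph{type 3} if some chain is dominated by no component.
\end{itemize}
\end{definition}

The type can be computed in polynomial space, by testing inclusions between NFA and enumerating chains. Proposition~\ref{p:invariant} below shows that it depends only on $L$.

\begin{example}
The languages $(ab)^*$, $a^*+b^*$ and $a^*b^*$ have types 1, 2 and 3, respectively. The language $(a+b)^*c\,a^*b^*$ has type~1, because its first component dominates all chains. Over one letter every $K_C$ is $\{\epsilon\}$ or $\Sigma^*$, so types 2 and 3 require at least two letters.
\end{example}

\begin{lemma}\label{l:basic}
The following hold for all words $u,v,w$, components $C,D$ and chains $\pi$.
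\begin{enumerate}
\item $g_C(u)+g_C(v)\le g_C(uv)\le g_C(u)+g_C(v)+m$.
\item If $D$ dominates $\pi$, then $\ed(K_\pi,K_D)\le m^2$.
\item If a path of $\nfa$ visits exactly the components of $\pi$, then its label is within distance $m$ of $K_\pi$.
\item $-m\le \ed(w,L)-\min_{\pi'}\ed(w,K_{\pi'})\le m^2$, where $\pi'$ ranges over all chains.
\end{enumerate}
\end{lemma}
\begin{proof}
If one state is reachable from another, a path of length at most $m-1$ connects them. So two words of $K_C$ can be joined into one by inserting at most $m-1$ letters. This gives the upper bound in (1) and, applied at most $m-1$ times in $D$, item (2). The lower bound in (1) is closure under factors. For (3), delete the letters on which the path changes its component. Item (3) gives the lower bound in (4). As $\nfa$ is trim, a word of $K_{\pi'}$ can be completed to a word of $L$ by inserting at most $m+1$ connecting words. This gives the upper bound.
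\end{proof}

By items (2) and (4), if every chain is dominated by a member of a set $\mathcal D$ of components, then
\begin{equation}\label{eq:min}
\ed(w,L)=\min_{D\in\mathcal D}g_D(w)+O(1).
\end{equation}

\Paragraph{Test words.}
A language is \emph{strongly connected} if it is the set of labels of all paths of an NFA with a single component.

\begin{lemma}\label{l:test}
\begin{enumerate}
\item Let $K$ be strongly connected, and let $\mathcal K$ be a finite family of strongly connected languages. There is a word $u$ with $u^*\subseteq K$ such that $\ed(u^j,K')\ge j$ for all $j$ and all $K'\in\mathcal K$ with $K\not\subseteq K'$.
\item Let $u\neq\epsilon$ and $J\ge m(h+1)$. If a word with a factor $u^J$ is cut into at most $m$ pieces, then some piece contains $h$ consecutive copies of $u$ from this factor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $K'\in\mathcal K$ with $K\not\subseteq K'$, choose a path of the automaton for $K$ whose label is not in $K'$. Join these paths into a cycle, and let $u$ be its label. Each such $K'$ is closed under factors, so $u\notin K'$ and $\ed(u^j,K')\ge j\cdot\ed(u,K')\ge j$.

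(2) The cuts destroy at most $m-1$ copies. More than $mh$ copies remain, and they lie in at most $m$ pieces.
\end{proof}

We call a word as in (1) a \emph{test word for $K$ against $\mathcal K$}. A \emph{test word for a component $C$} is a test word for $K_C$ against the languages of all components of $\nfa$. Positive powers of test words are test words.

Two languages are \emph{close} if the distance from each to the other is finite.

\begin{proposition}\label{p:invariant}
The automaton $\nfa$ has type 1 if and only if $L$ is close to a strongly connected language. It has type 1 or 2 if and only if $L$ is close to a finite union of strongly connected languages.
\end{proposition}
\begin{proof}
Both ``only if'' directions follow from~\eqref{eq:min}. Conversely, let $L$ be close to $K_1\cup\dots\cup K_r$, where each $K_s$ is strongly connected.

We first show that each $K_s$ is contained in $K_{D(s)}$ for some component $D(s)$. Otherwise, let $v$ be a test word for $K_s$ against the languages of all components. By Lemma~\ref{l:test}(2), the word $v^{m(h+1)}\in K_s$ has distance at least $h$ to every $K_\pi$. By Lemma~\ref{l:basic}(4) we get $\ed(K_s,L)=\infty$, a contradiction.

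Now let $\pi=(C_1,\dots,C_k)$ be a chain, and let $u_i$ be a test word for $K_{C_i}$ against $\{K_1,\dots,K_r\}$. The words $u_1^j\cdots u_k^j\in K_\pi$ have bounded distance to $L$, hence to $K_1\cup\dots\cup K_r$. For large $j$, one of the $K_s$ is at distance less than $j$ from this word, and so it contains every $K_{C_i}$. Thus $D(s)$ dominates $\pi$. If $r=1$, then $D(1)$ dominates all chains.
\end{proof}

From now on we speak of the type of $L$.

\subsection{Problem statement}

\begin{definition}
Let $\class\in\{\DPDA,\PDA\}$. The problem $\TED(\class,L)$ takes an automaton $\aut\in\class$ over $\Sigma$ and an integer $t\ge0$ in binary, and asks whether $\ed(\lang(\aut),L)\le t$.
\end{definition}

Fixing the alphabet loses nothing. Source letters outside $\Sigma$ can be merged into one new letter, which changes neither the distance nor the type. The target $L=\emptyset$, which we have excluded, gives the emptiness problem for PDA, which is in \PTIME.

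\section{Threshold edit distance to a fixed regular language}

This section proves the classification.

\begin{theorem}\label{th:main}
Let $L$ be a non-empty regular language and let $\class\in\{\DPDA,\PDA\}$.
\begin{enumerate}
\item If $L$ has type 1, then $\TED(\class,L)$ is in \PTIME.
\item If $L$ has type 2, then $\TED(\class,L)$ is \coNP-complete.
\item If $L$ has type 3, then $\TED(\class,L)$ is \PSPACE-complete.
\end{enumerate}
The lower bounds hold even for DPDA that recognize finite languages.
\end{theorem}

\begin{corollary}
The problem $\TED(\DPDA,a^*b^*)$ is \PSPACE-complete. The problem $\TED(\PDA,L)$ is in \PTIME\ for all regular $L$ if and only if $\PTIME=\PSPACE$.
\end{corollary}

Section~\ref{s:upper12} gives the upper bounds in (1) and (2), and Section~\ref{s:upper3} gives a \PSPACE\ algorithm for all targets. The lower bounds in (2) and (3) are proved in Sections~\ref{s:lower2} and~\ref{s:lower3}.

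\subsection{Upper bounds for types 1 and 2}\label{s:upper12}

\Paragraph{Intuition.}
If one component dominates all chains, then a partial repair that is much more expensive than the best one can never catch up. Finitely many cost differences therefore suffice to compute the exact distance deterministically. For type~2 we take a minimum of several such computations.

\begin{lemma}\label{l:det}
For every language $L$ of type 1 there is a complete DFA with integer weights on its transitions such that, for all $w$, the run on $w$ has total weight $\ed(w,L)-\ed(\epsilon,L)$.
\end{lemma}
\begin{proof}
Let $D$ dominate all chains. Put $f(w)=\ed(w,L)$, $g=g_D$ and $\kappa=m^2+m$. By Lemma~\ref{l:basic}(2,3), every path label is within distance $\kappa$ of $K_D$. Together with Lemma~\ref{l:basic}(4), this gives
\[
M_w(p,q)\ge g(w)-\kappa\qquad\text{and}\qquad |f(w)-g(w)|\le\kappa
\]
for all $w,p,q$. For words $x,y$ define
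\[
\rho_x(y)=f(xy)-f(x),\qquad
d_x(q)=\min_{p\in Q_0}M_x(p,q)-f(x),\qquad
h_y(q)=\min_{r\in Q_f}M_y(q,r).
\]
Then $\rho_x(y)=\min_q\bigl(d_x(q)+h_y(q)\bigr)$. The bounds above and Lemma~\ref{l:basic}(1) give
\[
d_x(q)\ge-2\kappa,\qquad h_y(q)\ge g(y)-\kappa,\qquad \rho_x(y)\le g(y)+3\kappa .
\]
So every state $q$ attaining the minimum has $d_x(q)\le4\kappa$. Hence the function $\rho_x$ is determined by the vector $(\min\{d_x(q),4\kappa+1\})_{q\in Q}$, and there are only finitely many functions $\rho_x$.

Take these functions as states, with $\rho_\epsilon$ initial. On a letter $a$, move from $\rho_x$ to $\rho_{xa}$ with weight $\rho_x(a)$. This is well defined because $\rho_{xa}(y)=\rho_x(ay)-\rho_x(a)$. The weights along the run on $w$ telescope to $f(w)-f(\epsilon)$.
\end{proof}

\begin{lemma}\label{l:union}
Every language of type 2 is a finite union of languages of type 1.
\end{lemma}
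\begin{proof}
For each component $D$, choose a state $r\in D$, a word $x$ leading from $Q_0$ to $r$, and a word $y$ leading from $r$ to $Q_f$. Let $\nfa_D$ be the disjoint union of two automata. The first is the restriction of $\nfa$ to the components $C\preceq D$. The second reads $x$ along a fresh path, then follows any cycle at $r$ in a copy of $D$, and then reads $y$ along a fresh path.

Trimming $\nfa_D$ removes whole components and keeps the copy of $D$, which dominates all chains. So $\lang(\nfa_D)$ has type~1, and clearly $\lang(\nfa_D)\subseteq L$. The chain visited by an accepting path of $\nfa$ is dominated by some $D$, and then the path is present in $\nfa_D$. Hence $L=\bigcup_D\lang(\nfa_D)$.
\end{proof}

\begin{lemma}\label{l:upper12}
$\TED(\PDA,L)$ is in \PTIME\ if $L$ has type 1, and in \coNP\ if $L$ has type 2.
\end{lemma}
\begin{proof}
Write $L=L_1\cup\dots\cup L_r$ with all $L_i$ of type~1, and with $r=1$ if $L$ has type~1. Let $\mathcal B$ be the product of the automata that Lemma~\ref{l:det} gives for the $L_i$. It does not depend on the input. The usual product construction yields, in polynomial time, a grammar $G'$ that generates the transition sequences of the runs of $\mathcal B$ on the words of the source.

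\emph{Type 1.} We need the supremum of the weights of the words of $G'$. Let $G'$ be in Chomsky normal form with $n$ non-terminals, all useful. Let $v_h(A)$ be the largest weight of a derivation tree with root $A$ and height at most $h$. These numbers have $O(h)$ bits, and $v_{h+1}$ is computed from $v_h$ in polynomial time. If $v_{n+1}=v_n$, the sequence stays constant and gives the supremum.

Otherwise $v_{n+1}(A)>v_n(A)$ for some $A$. Take a smallest tree with root $A$ and weight above $v_n(A)$. Its height exceeds $n$, so a non-terminal repeats on one of its paths. Removing the part between the two occurrences gives a smaller tree, whose weight is at most $v_n(A)$. So this part has positive weight. Iterating it shows that the supremum is infinite.

\emph{Type 2.} The answer is negative exactly when some source word $w$ satisfies $\ed(w,L_i)>t$ for all $i$. Each $\ed(w,L_i)$ is an affine function of the Parikh vector (the vector of letter counts) of the run of $\mathcal B$ on $w$. An existential Presburger formula for the Parikh image of a context-free grammar can be computed in polynomial time~\cite{VSS}. We add the $r$ inequalities to this formula for $G'$. Satisfiability of existential Presburger formulas with binary coefficients is in \NP~\cite{GS78}.
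\end{proof}

\subsection{Upper bound for all targets}\label{s:upper3}

\Paragraph{Intuition.}
The matrix of a derivation tree can be evaluated depth-first, in space polynomial in the height of the tree. The difficulty is that a tall tree can pass through many different matrices. We show that a long path contains a part whose iteration, in the limit, only increases the matrix. The limit is described by two matrices from a fixed finite set, so a single new rule can replace this part. After such replacements, linear height suffices.

\Paragraph{Truncation.}
Let $[M]$ be the matrix $M$ with all entries above $2m$ replaced by $\infty$. As entries are non-negative, $[MM']=[[M][M']]$. Put $\tau(w)=[M_w]$. The set $\mon=\tau(\Sigma^*)$ is a finite monoid under $e\circ f=[ef]$, and $\tau$ is a morphism. An element $e\in\mon$ is \emph{idempotent} if $e\circ e=e$.

Limits of matrices are taken entrywise in $\N\cup\{\infty\}$. The min-plus product and $\val$ are monotone and continuous.

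\begin{lemma}\label{l:limit}
If $\tau(u)$ is idempotent, then $\lim_{j\to\infty}M_{u^j}=\tau(u)$.
\end{lemma}
\begin{proof}
We have $\tau(u^j)=\tau(u)$ for all $j\ge1$. So the entries of $M_u$ that are at most $2m$ are the same in all $M_{u^j}$, and the other entries exceed $2m$ in all $M_{u^j}$. We show that the latter tend to infinity.

Let $M_u(p,q)>2m$, and suppose that $M_{u^j}(p,q)\le b$ for some $b\in\N$ and $j\ge(b+1)(m+1)$. There are states $p=p_0,\dots,p_j=q$ with $\sum_i M_u(p_{i-1},p_i)\le b$. At most $b$ terms are non-zero, so $m$ consecutive terms are zero. A state $r$ repeats among them, which gives $M_{u^\ell}(r,r)=0$ for some $\ell\ge1$. Since $r$ is reachable from $p$ and $q$ is reachable from $r$,
\[
M_{u^\ell}(p,q)\le M_\epsilon(p,r)+M_{u^\ell}(r,r)+M_\epsilon(r,q)\le2m .
\]
This contradicts $\tau(u^\ell)=\tau(u)$.
\end{proof}

\Paragraph{The stabilized grammar.}
Let $G$ be the source grammar, with start symbol $S$ and $n$ non-terminals. The grammar $G^\sharp$ has the idempotents of $\mon$ as additional terminals. It has all rules of $G$. It also has the \emph{limit rule}
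\[
A\to e\,A\,f
\]
whenever $e,f$ are idempotent and there are $u,v\in\Sigma^*$ with $A\to_G^*uAv$, $\tau(u)=e$ and $\tau(v)=f$. We call $(u,v)$ a \emph{witness} for the rule.

The grammar $G^\sharp$ is computable in polynomial time. Indeed, $\mon$ is fixed, and the sets $\{\tau(w):A\to_G^*w\}$ and $\{(\tau(u),\tau(v)):A\to_G^*uBv\}$, for all $A$ and $B$, are obtained by a least fixed point computation.

For a new terminal $e$ put $M_e=\tau(e)=e$, and extend both maps multiplicatively to words over the terminals of $G^\sharp$. By Lemma~\ref{l:limit}, the matrix $M_\epsilon$ is neutral for the new matrices too. For every such word $x$ we have
\begin{equation}\label{eq:dom}
M_x\le[M_x]=\tau(x).
\end{equation}
The \emph{matrix} of a derivation tree of $G^\sharp$ with yield $x$ is $M_x$, and its \emph{value} is $\val(M_x)$.

\begin{lemma}\label{l:height}
There is a constant $R$, depending only on $\nfa$, such that $\ed(\lang(G),L)$ is the largest value of a derivation tree of $G^\sharp$ with root $S$ and height at most $Rn$. This holds also when the distance is infinite.
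\end{lemma}
\begin{proof}
Consider any tree of $G^\sharp$ with root $S$. Fix a witness $(u,v)$ for each limit rule, and replace every use of the rule by a derivation $A\to_G^*u^jAv^j$. This gives a word $w_j\in\lang(G)$. By Lemma~\ref{l:limit} and continuity, $\ed(w_j,L)$ tends to the value of the tree. So no tree has a value above $\ed(\lang(G),L)$.

For the converse, use Ramsey's theorem to choose $R$ such that every colouring of the pairs of an $R$-element set with $|\mon|^2$ colours has a monochromatic triangle. We show that a tree of height above $Rn$ can be replaced by a tree with the same root, fewer internal nodes, and a matrix that is at least as large.

Some path of the tree contains nodes $\nu_1,\dots,\nu_R$, listed from the top, with the same label $A$. For $i<j$, the part of the tree between $\nu_i$ and $\nu_j$ is a derivation $A\to^*x_{ij}Ay_{ij}$ in $G^\sharp$. Colour $\{i,j\}$ with $(\tau(x_{ij}),\tau(y_{ij}))$. Let $i<j<k$ be a monochromatic triangle of colour $(e,f)$. Since $x_{ik}=x_{ij}x_{jk}$ and $y_{ik}=y_{jk}y_{ij}$, both $e$ and $f$ are idempotent.

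In the derivation $A\to^*x_{ik}Ay_{ik}$, replace each limit rule by the derivation of its witness. This preserves the images under $\tau$ and yields a witness for $A\to eAf$, which is therefore a rule of $G^\sharp$. Now replace the part of the tree between $\nu_i$ and $\nu_k$ by one use of this rule. The removed part contains the internal nodes $\nu_i$ and $\nu_j$, so the number of internal nodes drops. By~\eqref{eq:dom} and monotonicity, the matrix does not decrease.

Repeating this step turns the derivation tree of any $w\in\lang(G)$ into a tree of height at most $Rn$ and value at least $\ed(w,L)$. There are finitely many trees of this height, and the lemma follows.
\end{proof}

The finite entries of the matrix of a terminal are at most $2m$. A tree of height $h$ has at most $3^h$ leaves, so the finite entries of its matrix are at most $2m\cdot3^h$.

\begin{lemma}\label{l:upper3}
$\TED(\PDA,L)$ is in \PSPACE\ for every regular language $L$.
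\end{lemma}
\begin{proof}
Guess a tree of $G^\sharp$ with root $S$ and height at most $Rn$ in depth-first order, and compute its matrix along the way. For each node on the current path we store its rule, the position in that rule, and the product of the matrices of its finished children. This takes polynomial space. By Lemma~\ref{l:height}, some guess has a value above $t$ exactly when the distance exceeds $t$. Savitch's theorem completes the proof.
\end{proof}

\subsection{Lower bound for type 2}\label{s:lower2}

We begin with two tools that serve both lower bounds. The first produces deterministic sources, and the second estimates distances of words made of long periodic blocks.

\Paragraph{Succinct grammars.}
A \emph{succinct grammar} is an acyclic grammar whose right-hand sides may also contain powers $z^j$, with $z\in\Sigma^+$ and $j$ written in binary. We require that each right-hand side begins with a letter or with a non-empty power. If a non-terminal has several rules, they must begin with distinct letters.

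\begin{lemma}\label{l:dpda}
From a succinct grammar one can compute in polynomial time a DPDA for its language, which is finite.
\end{lemma}
\begin{proof}
For each power $z^j$, add rules $P_0\to z$ and $P_{i+1}\to zP_iP_i$ for $i$ up to the bit length of $j$. Then $zP_i$ derives only $z^{2^{i+1}}$. Using the binary expansion of $j$, replace $z^j$ by a product of words $z$ and $zP_i$. Now every rule begins with a letter, and a non-terminal together with this letter determines the rule.

The DPDA keeps on its stack the unread part of a leftmost derivation. If the top symbol is a letter, it must equal the input letter and is popped. If it is a non-terminal, the input letter selects a rule, and the non-terminal is replaced by the rest of that rule. A separate initial state treats the empty stack as the start symbol. All other cases lead to a rejecting sink. The automaton accepts when the derivation is complete and the stack is empty.
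\end{proof}

\Paragraph{Rates.}
Let $u$ be a test word for a component $C$, and let $D$ be any component. The language $K_D$ has type~1, so Lemma~\ref{l:det} applies to $g_D$. The run of a DFA on $uuu\cdots$ is ultimately periodic. Hence there is a rational \emph{rate} $\alpha_D(u)$ with
\[
g_D(u^j)=\alpha_D(u)\,j+O(1).
\]
The rate is $0$ if $C\preceq D$, and at least $1$ otherwise. As $\alpha_D(u^p)=p\,\alpha_D(u)$, we may and do choose test words all of whose rates are integers.

A \emph{block} is a single letter or a power of one of finitely many fixed test words. Lemma~\ref{l:basic}(1) gives the following estimate for a product $w$ of $\ell\ge1$ blocks:
\begin{equation}\label{eq:blocks}
g_D(w)=\sum_{\text{blocks }u^j\text{ of }w}\alpha_D(u)\,j+O(\ell).
\end{equation}
In both reductions, $\sigma_0$ and $\sigma_1$ are two distinct letters of $\Sigma$.

\begin{lemma}\label{l:lower2}
If $L$ has type 2, then $\TED(\DPDA,L)$ is \coNP-hard, even for finite sources.
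\end{lemma}
\begin{proof}
The preorder $\preceq$ has no greatest element, so it has two inequivalent maximal elements $C$ and $C'$. Let $u$ and $v$ be test words for them. Put $\alpha_D=\alpha_D(u)$ and $\beta_D=\alpha_D(v)$. No component lies above both $C$ and $C'$, so $(\alpha_D,\beta_D)\ne(0,0)$ for every $D$. After replacing $u$ by a large power, we have $\alpha_D\ne\beta_D$ for every $D$. Define
\[
\psi(z)=\min_D\bigl(\alpha_Dz+\beta_D(1-z)\bigr),\qquad z\in[0,1].
\]
This function is concave and piecewise linear, and its slopes are non-zero integers. It is positive on $(0,1)$, and it vanishes at both ends because $\alpha_C=\beta_{C'}=0$. So it has a unique maximum, at a rational point $p/q$ with $0<p<q$, and
\begin{equation}\label{eq:peak}
\psi(z)\le\psi(p/q)-|z-p/q|.
\end{equation}

We reduce from the \NP-complete subset sum problem. An instance consists of positive integers $s_1,\dots,s_n$ with sum $X$, and an integer $s$ with $0\le s\le X$. It asks for $I\subseteq\{1,\dots,n\}$ such that $s_I=\sum_{i\in I}s_i$ equals $s$. For a scale $N$ chosen below, take the succinct grammar
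\[
S\to\sigma_0\,u^{N(pX-s)}\,v^{N((q-p-1)X+s)}\,Z_1\cdots Z_n,
\qquad
Z_i\to\sigma_0\,u^{Ns_i}\ \mid\ \sigma_1\,v^{Ns_i}.
\]
Let $w_I$ be the word obtained by using the first rule of $Z_i$ exactly for $i\in I$. The exponents of $u$ and $v$ in $w_I$ add up to $NqX$, and those of $u$ add up to $N(pX+s_I-s)$. By~\eqref{eq:min} and~\eqref{eq:blocks}, there is an integer constant $c$, independent of $N$ and of the instance, with
\[
\Bigl|\ed(w_I,L)-NqX\,\psi\Bigl(\frac pq+\frac{s_I-s}{qX}\Bigr)\Bigr|\le cn .
\]
Let $Y=qX\psi(p/q)$, which is a positive integer. Put $N=2(cn+1)$ and $t=NY-N/2$. If $s_I=s$, then $\ed(w_I,L)\ge NY-cn>t$. If $s_I\ne s$, then~\eqref{eq:peak} gives $\ed(w_I,L)\le N(Y-1)+cn<t$. So the distance is at most $t$ exactly when the instance has no solution. Lemma~\ref{l:dpda} turns the grammar into a DPDA.
\end{proof}

\subsection{Lower bound for type 3}\label{s:lower3}

\Paragraph{Intuition.}
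To edit a word over $\{a,b\}$ into $a^*b^*$, we choose a cut and pay for each $b$ before it and each $a$ after it. Read $b$ as $+1$ and $a$ as $-1$. The distance is then the number of letters $a$ plus the least prefix sum. If all source words have the same number of letters $a$, a threshold can thus express that a counter never becomes negative. We first state the hardness of this counter problem. Then we show that every target of type~3 behaves like $a^*b^*$ inside a suitable context.

\Paragraph{Subset-sum games.}
A game is given by natural numbers $T$ and $A_i^0,A_i^1,E_i^0,E_i^1$, for $1\le i\le n$, in binary. In round $i$, the universal player picks $A_i^0$ or $A_i^1$, and then the existential player picks $E_i^0$ or $E_i^1$. The existential player wins if the $2n$ picked numbers sum to $T$. Deciding whether she has a winning strategy is \PSPACE-complete~\cite{FJ}.

The next lemma is a version of the lower bound of Englert et al.~\cite{Englert}. We give a proof because we need all generated sequences to have the same length. The terminals of the grammar are integers, written $\step z$ and called \emph{steps}.

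\begin{lemma}\label{l:game}
From a subset-sum game one can compute in polynomial time an acyclic grammar $G_0$ over steps, and a number $r$, with the following properties.
\begin{enumerate}
\item Each non-terminal has at most two rules, and each rule begins with a step.
\item Every generated sequence has length $r$.
\item The existential player has a winning strategy if and only if some generated sequence has no negative prefix sum.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B=1+2^n\sum_i(E_i^0+E_i^1)$ and $\Lambda=2^{n-1}\sum_i(A_i^0+A_i^1)$. The rules, for $1\le i\le n$ and $d\in\{0,1\}$, are
\begin{align*}
S&\to\step{B-1}\ U_1\ \step{2^nT-\Lambda-(B-1)},\\
U_i&\to\step{BA_i^0}\ V_i\ \step{-BA_i^0}\ \step{BA_i^1}\ V_i\ \step{-BA_i^1},\\
V_i&\to\step{BE_i^d}\ U_{i+1}\ \step{-BE_i^d-2^{n-i}E_i^d},\\
U_{n+1}&\to\step{-BT}\ \step{BT}.
\end{align*}
Property (1) is clear. The two rules of $V_i$ have the same shape, which gives (2) and a recurrence for $r$.

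Derivation trees correspond to strategies of the existential player. The $2^n$ nodes labelled $U_{n+1}$ correspond to the plays that follow the strategy. Call $2^{n-i}E_i^d$ the \emph{fee} of a $V_i$-node that uses rule $d$, and let $\Phi$ be the sum of all fees. There are $2^i$ nodes labelled $V_i$, so $0\le\Phi\le B-1$. Each of them lies on $2^{n-i}$ plays, so the totals of all plays add up to $\Lambda+\Phi$.

Every non-empty proper prefix of the generated sequence has a sum of the form
\[
Bs+(B-1-\phi),
\]
where $\phi\in[0,\Phi]$ is the sum of the fees of the $V$-nodes finished so far. Between the two steps of a $U_{n+1}$-node, $s$ is the total of the corresponding play minus $T$. Everywhere else, $s\ge0$ is the sum of the numbers picked in the current partial play. Since $0\le B-1-\phi<B$, the prefix sum is non-negative exactly when $s\ge0$. So all proper prefix sums are non-negative exactly when every play has total at least $T$.

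The whole sequence has sum $2^nT-\Lambda-\Phi$. This is non-negative exactly when the average total of the plays is at most $T$. Both conditions hold if and only if every play has total exactly $T$.
\end{proof}

\Paragraph{Isolating two components.}
A chain $(C_1,\dots,C_k)$ \emph{embeds} into a chain $(D_1,\dots,D_l)$ if there is a non-decreasing map $\varphi$ with $C_i\preceq D_{\varphi(i)}$ for all $i$. The map need not be injective. Embedding is a preorder on the finite set of chains.

\begin{lemma}\label{l:isolate}
If $L$ has type 3, there is a chain $\pi=(C_1,\dots,C_k)$ with $k\ge2$ such that $C_1$ and $C_2$ are incomparable under $\preceq$ and the following holds. Let $u_i$ be any test word for $C_i$. Then, for all words $y$ and all $J\ge m(|y|+2m+2)$,
\[
\ed\bigl(u_1^J\,y\,u_2^Ju_3^J\cdots u_k^J,\ L\bigr)=\ed(y,K_{C_1}K_{C_2})+O(1).
\]
\end{lemma}
\begin{proof}
Take a chain that no component dominates. It embeds into a maximal chain $\pi$, that is, one that embeds only into chains that embed back into it. Choose $\pi=(C_1,\dots,C_k)$ to be shortest among the chains equivalent to it. Then $k\ge2$, since otherwise $C_1$ would dominate the original chain. Adjacent components of $\pi$ are incomparable, since otherwise deleting the smaller one would give a shorter equivalent chain. In particular, all $u_i$ are non-empty.

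We claim that the identity is the only embedding $\theta$ of $\pi$ into itself. Suppose that $\theta(i)>i$ for some $i$, and take the largest such $i$. Then $i+1\le\theta(i)\le\theta(i+1)\le i+1$. So $C_i\preceq C_{i+1}$, a contradiction. The case $\theta(i)<i$ is symmetric.

Let $w=u_1^Jyu_2^J\cdots u_k^J$, $K=K_{C_1}K_{C_2}$ and $\mu=\min_{\pi'}\ed(w,K_{\pi'})$. By Lemma~\ref{l:basic}(4), it suffices to prove
\begin{equation}\label{eq:mu}
\ed(y,K)-2m^2\le\mu\le\ed(y,K)+2m .
\end{equation}
For the upper bound take $\pi'=\pi$. Cut $y=y'y''$ optimally for $K$, and apply Lemma~\ref{l:basic}(1) to $u_1^Jy'$ and $y''u_2^J$. The remaining blocks cost nothing. As $\epsilon\in K$, this also shows that $\mu<h$, where $h=|y|+2m+1$.

For the lower bound, take a chain $\pi'=(D_1,\dots,D_l)$ and a factorization $w=w_1\cdots w_l$ with $\sum_s g_{D_s}(w_s)=\mu$. By Lemma~\ref{l:test}(2), for each $i$ some piece $w_{\varphi(i)}$ contains $h$ consecutive copies of $u_i$ from the block $u_i^J$. The map $\varphi$ is non-decreasing. We have $g_{D_{\varphi(i)}}(u_i^h)\le\mu<h$, and $u_i$ is a test word, so $C_i\preceq D_{\varphi(i)}$. Thus $\varphi$ embeds $\pi$ into $\pi'$.

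By maximality there is an embedding $\chi$ of $\pi'$ into $\pi$, and by the claim $\chi\circ\varphi$ is the identity. So $\chi(\varphi(1))=1$ and $\chi(\varphi(2))=2$. Since $\chi$ is non-decreasing, the chain $(D_{\varphi(1)},\dots,D_{\varphi(2)})$ consists of a part dominated by $C_1$, followed by a part dominated by $C_2$. By Lemma~\ref{l:basic}(2), the word $w'=w_{\varphi(1)}\cdots w_{\varphi(2)}$ satisfies $\ed(w',K)\le\mu+2m^2$. The word $y$ is a factor of $w'$, and $K$ is closed under factors. Hence $\ed(y,K)\le\mu+2m^2$, which proves~\eqref{eq:mu}.
\end{proof}

\begin{lemma}\label{l:lower3}
If $L$ has type 3, then $\TED(\DPDA,L)$ is \PSPACE-hard, even for finite sources.
\end{lemma}
\begin{proof}
Take the chain of Lemma~\ref{l:isolate} and test words $u_1,\dots,u_k$. Write $u=u_1$ and $v=u_2$. The rates $\alpha_{C_1}(u)$ and $\alpha_{C_2}(v)$ are zero, while $\alpha_{C_2}(u)$ and $\alpha_{C_1}(v)$ are positive. After passing to powers, the latter two are equal to the same integer $\gamma\ge1$.

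Given a subset-sum game, compute $G_0$ and $r$ by Lemma~\ref{l:game}. Let $W$ be an integer with $W>|z|$ for every step $\step z$ of $G_0$. For a scale $N$ chosen below, replace each step $\step z$ by
\[
v^{N(W+z)}\,u^{NW}.
\]
If a non-terminal has two rules, put $\sigma_0$ in front of one and $\sigma_1$ in front of the other. A derivation of a sequence $z_1,\dots,z_r$ now produces a word $y$ that is a product of at most $3r$ blocks. Its length is at most $\ell=r(1+3NW(|u|+|v|))$. Let
\[
\lambda=\min_{0\le i\le r}(z_1+\dots+z_i).
\]
Then $\lambda=0$ if no prefix sum is negative, and $\lambda\le-1$ otherwise. We claim that
\begin{equation}\label{eq:counter}
\ed(y,K_{C_1}K_{C_2})=\gamma N(rW+\lambda)+O(r).
\end{equation}

The left-hand side is the minimum of $g_{C_1}(y')+g_{C_2}(y'')$ over all cuts $y=y'y''$. At the price of an error $O(1)$, we may consider only cuts that split no copy of $u$ or $v$ in the blocks. Let $n_u$ and $n_v$ be the numbers of these copies in $y'$. The whole word $y$ has $rNW$ copies of $u$, so~\eqref{eq:blocks} gives
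\[
g_{C_1}(y')+g_{C_2}(y'')=\gamma\,(rNW+n_v-n_u)+O(r).
\]
As the cut moves through the image of one step, $n_v-n_u$ first rises and then falls. So its minimum is attained at a boundary of a step. After $i$ steps it equals $N(z_1+\dots+z_i)$. This proves~\eqref{eq:counter}.

Put $J=m(\ell+2m+2)$, and add a new start rule $S'\to u_1^J\,S\,u_2^J\cdots u_k^J$. The result is a succinct grammar. By Lemma~\ref{l:isolate} and~\eqref{eq:counter}, there is an integer constant $c$, independent of $N$ and of the game, such that each generated word $w$ satisfies
\[
|\ed(w,L)-\gamma N(rW+\lambda)|\le cr
\]
for the number $\lambda$ of its derivation. Put $N=2(cr+1)$ and $t=\gamma NrW-N/2$. If $\lambda=0$, then $\ed(w,L)\ge\gamma NrW-cr>t$. If $\lambda\le-1$, then $\ed(w,L)\le\gamma NrW-N+cr<t$.

So the distance exceeds $t$ exactly when the existential player has a winning strategy. All numbers have polynomially many bits, and Lemma~\ref{l:dpda} gives the DPDA in polynomial time. As \PSPACE\ is closed under complement, the lemma follows.
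\end{proof}

Lemmas~\ref{l:upper12}, \ref{l:upper3}, \ref{l:lower2} and~\ref{l:lower3} together prove Theorem~\ref{th:main}.

\section{Approximate edit distance to a fixed regular language}

The reductions above rely on exponentially large distances whose relative gap is exponentially small. We now show that every hard family of instances must have a small gap.

\begin{theorem}\label{th:approx}
For every non-empty regular language $L$ there is an algorithm with the following behaviour. Given a PDA $\aut$ and a rational $\eta\in(0,1)$, it computes, in time polynomial in the size of the input and in $1/\eta$, a number $d'\in\N\cup\{\infty\}$ with
\[
(1-\eta)\cdot\ed(\lang(\aut),L)\ \le\ d'\ \le\ \ed(\lang(\aut),L).
\]
\end{theorem}

With $\eta=1/(t+2)$, the distance exceeds $t$ exactly when $d'>t$. This recovers the polynomial bound of~\cite{CHIO} for unary thresholds. Section~\ref{s:approx} proves the theorem, and Section~\ref{s:param} shows that the degree of the polynomial is unlikely to be independent of $L$.

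\subsection{Upper bound}\label{s:approx}

\Paragraph{Intuition.}
We use the standard technique of rounding the entries of a dynamic program. Min-plus products do not increase relative errors, so the total error depends on the height of a tree and not on its size. Lemma~\ref{l:height} keeps the height linear.

\begin{proof}[Proof of Theorem~\ref{th:approx}]
Compute $G^\sharp$, and let $H=Rn$ be the bound of Lemma~\ref{l:height}. Let $b$ be the least integer with $2^{1-b}\le\eta/H$, and put $\theta=1-2^{1-b}$. To \emph{round} a natural number, keep its $b$ leading binary digits and set the others to zero. This turns $x$ into a number between $\theta x$ and $x$. The value $\infty$ is left unchanged.

The \emph{rounded matrix} of a derivation tree is computed bottom-up: at each internal node, multiply the matrices obtained at the children and round all entries. The min-plus product is monotone, and multiplying all entries of all factors by $\theta$ multiplies all entries of the product by $\theta$. By induction, a tree of height at most $h$ with matrix $M$ has a rounded matrix $M'$ with
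\[
\theta^h\,M(p,q)\le M'(p,q)\le M(p,q)\qquad\text{for all }p,q.
\]
By Bernoulli's inequality, $\theta^H\ge1-\eta$.

For $h\le H$, let $X_h(A)$ be the set of rounded matrices of the trees with root $A$ and height at most $h$. Their finite entries have $O(H)$ bits, of which only the $b$ leading ones can be non-zero. So an entry takes $O(2^bH)=O(H^2/\eta)$ values, and $|X_h(A)|=O((H^2/\eta)^{m^2})$. Each rule contains at most two non-terminals, so the sets $X_h$ are computed from the sets $X_{h-1}$ in polynomial time. The algorithm returns $d'=\max\{\val(M'):M'\in X_H(S)\}$. By Lemma~\ref{l:height}, this number satisfies the required bounds.
\end{proof}

\subsection{Parameterized complexity}\label{s:param}

\begin{proposition}
Suppose that, for some computable function $F$, the guarantee of Theorem~\ref{th:approx} can be achieved in time $F(|\nfa|)\cdot(|\aut|/\eta)^{O(1)}$, with the target $\nfa$ in the input and an absolute constant in the exponent. Then $\textsf{FPT}=\textsf{W[1]}$. This holds even if $\aut$ is a DFA.
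\end{proposition}
\begin{proof}
Bin packing asks whether items of positive sizes $s_1,\dots,s_n$ fit into $k$ bins of a given capacity. With sizes in unary, it is $\textsf{W[1]}$-hard for the parameter $k$~\cite{JKMS}. Let $X=\sum_is_i$. Take the target $a_1^*+\dots+a_k^*$, whose size depends only on $k$, and the source
\[
\{a_{i_1}^{s_1}\cdots a_{i_n}^{s_n}: 1\le i_1,\dots,i_n\le k\},
\]
which has a DFA of polynomial size. Source words correspond to assignments of items to bins. The distance from such a word to the target is $X$ minus the load of the fullest bin. So the distance from the source is $X$ minus the least feasible capacity. An approximation with $\eta=1/(X+1)$ determines this integer exactly.
\end{proof}

\section{Conclusions}

We have classified the threshold edit distance problem from pushdown automata for every fixed regular target. The case that applies depends only on the target up to bounded edit distance. Polynomial time, as conjectured in~\cite{CHIO}, holds for the targets of type~1 and, unless $\PTIME=\NP$, for no others. For all targets, polynomial space suffices for the exact answer and polynomial time for an approximate one.

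Two questions remain. We have only shown that the type of a given automaton is computable in polynomial space, and the exact complexity of this task, in particular for DFA, is not determined here. Also, Section~\ref{s:param} does not exclude an approximation scheme with running time $F(|\nfa|,\eta)\cdot|\aut|^{O(1)}$.

\end{document}
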